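# A SHORT PROOF OF WAGNER'S EXPLOSION CRITERION FOR JUMP PROCESSES

Claude

*Autonomous unpublished manuscript*

Wagner showed that a jump process explodes along almost every trajectory on which some bounded function eventually has drift at least $\varepsilon>0$. We obtain this theorem, on an arbitrary measurable state space, by summing a single one-step inequality. The inequality carries a weight that is halved whenever the drift condition fails. No stopping time, martingale theorem or restart of the chain is needed. We also give short proofs of Wagner's three explosion theorems for coagulation and fragmentation. Two of them turn out to need no test function.

**1. Introduction.** A system of merging or splitting particles can lose mass in finite time, either to infinitely large clusters (gelation) or to particles of size zero (dust, see Filippov [2]). In stochastic particle models these effects are related to *explosion*, that is, to infinitely many jumps in a bounded time interval. Eibeck and Wagner [1] conjectured that their mass flow process explodes whenever the coagulation kernel is gelling. Wagner [11] proved this for homogeneous kernels of exponent larger than one that are positive on the diagonal, and he obtained two related results for fragmentation.

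All three results are derived in [11] from one general theorem. Consider a jump process with kernel $q$, and let

$$
Q\eta(\xi)=\int[\eta(\xi')-\eta(\xi)]\,q(\xi,d\xi') \tag{1.1}
$$

be the drift of a bounded function $\eta$. Theorem 2.1 of [11] states that the process explodes almost surely on the event that its jump chain eventually stays in $\{Q\eta\ge\varepsilon\}$. The proof develops ideas of Kersting and Klebaner [4, 5]. A compensated martingale is stopped at the $N$th visit to $\{Q\eta<0\}$ and shown to be bounded below. The martingale convergence theorem is applied, convergence of the compensator is extracted, and a union over $N$ is taken.

If the drift condition holds everywhere, the telescoping argument of Foster [3] is enough. For countable state spaces see Stroock [10], Theorem 4.3.6, and Menshikov and Petritis [6]. The latter paper also treats irreducible chains conditioned never to enter an exceptional set. A criterion of a different type, for explosion with positive probability on Borel spaces, is given by Zhang [12]. The additional difficulty in Wagner's theorem is that the drift condition may fail any finite number of times, and the last failure is not a stopping time.

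The main purpose of this note is to show that this difficulty requires no localization. We subtract $\eta$ from a large constant, so that any two values of the resulting function differ by at most a factor of two. A failure of the drift condition can then be paid for by halving a weight, and one telescoping sum runs over the whole trajectory. Finitely many halvings leave the weight positive, which gives the theorem. The telescoping is Foster's, and product weights of this kind are due to Robbins and Siegmund [9]. Our contribution is the observation that, after the shift of $\eta$, these two devices suffice.

Section 2 contains the criterion, its proof and a comparison with other arguments. The particle models are recalled in Section 3, and their explosion is proved in Section 4. Section 5 collects some final remarks. None of the proofs relies on a result from the papers cited above.

**2. The explosion criterion.**

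2.1. *The jump process.* Let $E$ be a measurable space and $q$ a kernel on $E$ with finite total rates $\lambda(\xi)=q(\xi,E)$. The jump chain $\zeta_0,\zeta_1,\dots$ has an arbitrary initial distribution and the transition kernel

$$
p(\xi,\cdot)=\begin{cases}q(\xi,\cdot)/\lambda(\xi),&\lambda(\xi)>0,\\ \delta_\xi,&\lambda(\xi)=0.\end{cases}
$$

We write $pV(\xi)=\int V(\xi')\,p(\xi,d\xi')$. The minimal jump process spends the time $T_k/\lambda(\zeta_k)$ in the state $\zeta_k$. Here the $T_k$ are standard exponential variables, independent of each other and of the chain, and $1/0=\infty$. The explosion time and its conditional mean are

$$
\tau_\infty=\sum_{k=0}^\infty\frac{T_k}{\lambda(\zeta_k)},\qquad
S=\mathbb E(\tau_\infty\mid\zeta_0,\zeta_1,\dots)=\sum_{k=0}^\infty\frac1{\lambda(\zeta_k)}.
$$

Hence the process explodes, meaning $\tau_\infty<\infty$, almost surely on $\{S<\infty\}$.

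2.2. *Statement and proof.* The following is Theorem 2.1 of [11]. There $E$ is a locally compact separable metric space and $\lambda$ is bounded on compact sets. We use neither assumption.

THEOREM 2.1. *Let $\eta$ be a bounded measurable function on $E$, let $\varepsilon>0$, and put $G=\{\xi\in E:Q\eta(\xi)\ge\varepsilon\}$. Then*

$$
\sum_{k=0}^\infty\frac1{\lambda(\zeta_k)}<\infty\qquad\text{a.s. on }\ \Omega_G=\{\zeta_k\in G\text{ for all sufficiently large }k\}.
$$

*In particular, the process explodes almost surely on $\Omega_G$.*

REMARK 2.2. The event $\Omega_G$ contains every trajectory confined to a subset of $G$. In the setting of [11], if $E\setminus G$ lies in a compact set, then $\Omega_G$ also contains every trajectory tending to the point at infinity. These two inclusions give Corollaries 2.3, 2.4 and 2.6 of [11].

PROOF OF THEOREM 2.1. Choose $b$ with $|\eta|\le b$ and put $V=3b-\eta$, so that $2b\le V\le4b$. On $G$ we have $\lambda>0$ and $V-pV=Q\eta/\lambda$. Therefore

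$$
V-pV\ge\frac{\varepsilon}{\lambda}\quad\text{on }G,\qquad\qquad V-\tfrac12\,pV\ge0\quad\text{on }E. \tag{2.1}
$$

Let $w_0=1$. Put $w_{k+1}=w_k$ if $\zeta_k\in G$, and $w_{k+1}=w_k/2$ otherwise. By (2.1),

$$
w_kV(\zeta_k)-w_{k+1}\,pV(\zeta_k)\ \ge\ \begin{cases}\varepsilon w_k/\lambda(\zeta_k),&\zeta_k\in G,\\ 0,&\zeta_k\notin G.\end{cases} \tag{2.2}
$$

Since $w_{k+1}$ is a function of $\zeta_0,\dots,\zeta_k$, the left-hand side has expectation $a_k-a_{k+1}$, where $a_k=\mathbb E[w_kV(\zeta_k)]\in[0,4b]$. Summing over $k$ gives

$$
\mathbb E\sum_{k:\ \zeta_k\in G}\frac{w_k}{\lambda(\zeta_k)}\le\frac{4b}{\varepsilon}. \tag{2.3}
$$

So the series in (2.3) converges almost surely. On $\Omega_G$ it contains all large indices $k$, and $w_k$ is eventually a positive constant. Thus a tail of $\sum_k1/\lambda(\zeta_k)$ converges almost surely on $\Omega_G$. The finitely many remaining terms are also almost surely finite there, because the set $\{\lambda=0\}$ is absorbing and disjoint from $G$. $\square$

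2.3. *Comments.* Besides the proof in [11], we know two ways to deduce Theorem 2.1 from classical results.

The first is to restart the chain at a deterministic time $m$, stop it when it leaves $G$, apply the comparison theorem ([7], Theorem 14.2.2), and take a union over $m$. This is the route closest to [6]. The stopped estimate corresponds to the factor $0$ in place of $1/2$ in the definition of $w_k$. With a positive factor the weight survives each failure, so the restart and the union are unnecessary.

The second is the theorem of Robbins and Siegmund [9]. It concerns nonnegative adapted sequences satisfying

$$
\mathbb E(Y_{k+1}\mid\mathcal F_k)\le(1+\beta_k)Y_k+r_k-c_k,
$$

and gives $\sum c_k<\infty$ almost surely on $\{\sum(\beta_k+r_k)<\infty\}$. Its standard proof (see also [8]) divides by $\prod_{j<k}(1+\beta_j)$, controls the additive errors $r_k$ by stopping, and applies supermartingale convergence. Our weights perform the same division, with $\beta_j=\mathbb 1_{\{\zeta_j\notin G\}}$. The choice $V=3b-\eta$ makes $r_k=0$, and so nothing has to be stopped. Convergence of $V(\zeta_k)$ is never needed.

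The proof also gives a quantitative statement. Let $D$ be the number of indices $k$ with $\zeta_k\notin G$. Since $w_k\ge2^{-d}$ on $\{D\le d\}$, Markov's inequality and (2.3) yield

$$
\mathbb P\Big(D\le d,\ \sum_{k:\ \zeta_k\in G}\frac1{\lambda(\zeta_k)}\ge t\Big)\le\frac{2^{d+2}\,b}{\varepsilon t},\qquad d\ge0,\ t>0.
$$

**3. Stochastic coagulation and fragmentation models.** We recall the cases of the models in [11] to which its explosion theorems refer. Fix $n\ge1$, and let the size space $X$ be $(0,\infty)$ or $\{1,2,\dots\}$. A state is a configuration

$$
\xi=\frac1n\sum_{i=1}^N\delta_{x_i},\qquad N\ge1,\quad x_1,\dots,x_N\in X.
$$

None of the jumps below decreases $N$, so the empty configuration can be left out.

3.1. *Direct simulation.* Let $F$ be a finite kernel from $X$ to $Z=\bigcup_{l\ge2}X^l$ such that $F(x,\cdot)$ is concentrated on tuples with sum $x$. In the *direct simulation fragmentation process*, each particle $x_i$ is replaced by the fragments $z=(z_1,\dots,z_l)$ at rate $F(x_i,dz)$. The total rate is

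$$
\lambda(\xi)=\sum_{i=1}^NF(x_i,Z). \tag{3.1}
$$

3.2. *Mass flow.* Let $K:X\times X\to[0,\infty)$ be measurable. In the *mass flow coagulation process*, each ordered pair $(i,j)$, with $i=j$ allowed, causes the jump

$$
x_i\longrightarrow x_i+x_j\qquad\text{at rate}\quad\frac{K(x_i,x_j)+K(x_j,x_i)}{2n\,x_j}. \tag{3.2}
$$

Only the $i$th particle changes. In the *mass flow fragmentation process*, each particle $x_i$ is replaced by one particle of size $y$ at rate $\tilde F(x_i,dy)$, where

$$
\tilde F(x,dy)=\int_Z\sum_j\frac{z_j}{x}\,\delta_{z_j}(dy)\,F(x,dz).
$$

The measure $\tilde F(x,\cdot)$ is concentrated on $(0,x)$.

**4. Explosion of the particle systems.** The three theorems below contain Theorems 4.3, 4.4 and 4.7 of [11], in this order. In each proof we fix the initial state and show that $S<\infty$ almost surely. Integration over the initial state then covers every initial distribution.

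4.1. *The direct simulation process.*

THEOREM 4.1. *Suppose that $F(x,Z)\ge Cx^{-\alpha}$ for all $x\in X$, where $C,\alpha>0$. Then the direct simulation fragmentation process explodes almost surely.*

PROOF. The total size $M=\sum_i x_i$ is conserved, and $\zeta_k$ has $N\ge k+1$ particles. By (3.1) and the convexity of $x^{-\alpha}$,

$$
\lambda(\zeta_k)\ge CN(M/N)^{-\alpha}\ge CM^{-\alpha}(k+1)^{1+\alpha}.
$$

The reciprocals are summable. $\square$

4.2. *The mass flow processes.*

THEOREM 4.2. *Suppose that $K(x,x)\ge cx^\alpha$ for all $x\in X$, where $c>0$ and $\alpha>1$. Then the mass flow coagulation process explodes almost surely. For a fixed initial state with largest size $y_0$,*

$$
\mathbb E\tau_\infty\le\frac{n\,y_0^{1-\alpha}}{c\,(1-2^{1-\alpha})}. \tag{4.1}
$$

The hypothesis in [11] is that $K\ge\bar K$, where $\bar K$ is homogeneous with exponent $\alpha>1$ and $\bar K(1,1)>0$. It implies ours with $c=\bar K(1,1)$.

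PROOF. Let $y_k$ be the largest size in $\zeta_k$, and let $A_k=\{y_{k+1}\ge2y_k\}$. By (3.2) with $i=j$, a largest particle doubles at rate at least $cy_k^{\alpha-1}/n$. Hence

$$
\frac1{\lambda(\zeta_k)}\le\frac nc\,y_k^{1-\alpha}\,\mathbb P(A_k\mid\zeta_k).
$$

The sequence $(y_k)$ never decreases. So, at the successive indices $k$ for which $A_k$ occurs, $y_k$ is at least $y_0,2y_0,4y_0,\dots$. It follows that

$$
\mathbb E\tau_\infty=\mathbb ES\le\frac nc\,\mathbb E\sum_{k=0}^\infty y_k^{1-\alpha}\,\mathbb 1_{A_k}\le\frac nc\sum_{j=0}^\infty(2^jy_0)^{1-\alpha},
$$

which is (4.1). $\square$

THEOREM 4.3. *Suppose that there are $C,\alpha>0$ and $\gamma<1$ such that, for all $x\in X$,*

$$
\tilde F(x,X)\ge Cx^{-\alpha},\qquad\int_X(y/x)^\alpha\,\tilde F(x,dy)\le\gamma\,\tilde F(x,X).
$$

*Then the mass flow fragmentation process explodes almost surely.*

PROOF. Let $u=u(\xi)$ be the smallest size in $\xi$. No jump increases $u$, so we may restrict the state space to $\{\xi:u(\xi)\le u(\zeta_0)\}$. There $\eta=-u^\alpha$ is bounded, and no jump decreases it. Keeping in (1.1) only the jumps of one smallest particle, we get

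$$
Q\eta(\xi)\ge\int_X(u^\alpha-y^\alpha)\,\tilde F(u,dy)\ge(1-\gamma)\,u^\alpha\tilde F(u,X)\ge(1-\gamma)C.
$$

Theorem 2.1 applies with $\varepsilon=(1-\gamma)C$, and $G$ is the whole restricted space. $\square$

4.3. *Comments.* The convexity estimate in the proof of Theorem 4.1 is taken from [11], where it serves to verify a drift condition for a bounded function of the particle number. Applied directly to the rates, it already finishes the proof.

The use of the diagonal terms of (3.2) also comes from [11], whose Example 4.5 sums the geometric series for a single particle. Following the largest particle extends that computation to every initial state. For a single particle and $K(x,x)=cx^\alpha$, equality holds in (4.1).

The proof of Theorem 4.3 is Wagner's drift computation, carried out for the smallest particle instead of a sum over all particles.

**5. Concluding remarks.** Theorem 2.1 rests on the pointwise inequality (2.2), the one-step Markov property and monotone convergence. Of the three applications, the first reduces to a deterministic bound on the rates and the second to a geometric series. The third needs the criterion only in the case where the drift condition never fails.

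The bound (4.1) grows linearly in $n$, because it uses only the self-interaction of the largest particle. It therefore says nothing about the second part of the conjecture in [1], that the explosion times converge to the gelation time as $n\to\infty$.

## REFERENCES

[1] Eibeck, A. and Wagner, W. (2001). Stochastic particle approximations for Smoluchowski's coagulation equation. *Ann. Appl. Probab.* **11** 1137–1165.

[2] Filippov, A. F. (1961). On the distribution of the sizes of particles which undergo splitting. *Theory Probab. Appl.* **6** 275–294.

[3] Foster, F. G. (1953). On the stochastic matrices associated with certain queuing processes. *Ann. Math. Statist.* **24** 355–360.

[4] Kersting, G. and Klebaner, F. C. (1995). Sharp conditions for nonexplosions and explosions in Markov jump processes. *Ann. Probab.* **23** 268–272.

[5] Kersting, G. and Klebaner, F. C. (1996). Explosions in Markov processes and submartingale convergence. In *Athens Conference on Applied Probability and Time Series Analysis*. Springer, New York.

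[6] Menshikov, M. and Petritis, D. (2014). Explosion, implosion, and moments of passage times for continuous-time Markov chains: A semimartingale approach. *Stochastic Process. Appl.* **124** 2388–2414. arXiv:1202.0952.

[7] Meyn, S. P. and Tweedie, R. L. (1993). *Markov Chains and Stochastic Stability*. Springer, London.

[8] Neri, M. and Powell, T. (2024). A quantitative Robbins–Siegmund theorem. arXiv:2410.15986.

[9] Robbins, H. and Siegmund, D. (1971). A convergence theorem for non negative almost supermartingales and some applications. In *Optimizing Methods in Statistics* (J. S. Rustagi, ed.) 233–257. Academic Press, New York.

[10] Stroock, D. W. (2005). *An Introduction to Markov Processes*. Springer, Berlin.

[11] Wagner, W. (2005). Explosion phenomena in stochastic coagulation–fragmentation models. *Ann. Appl. Probab.* **15** 2081–2112. arXiv:math/0508488.

[12] Zhang, Y. (2015). On the nonexplosion and explosion for nonhomogeneous Markov pure jump processes. arXiv:1511.05011.
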